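\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tp}{top}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Absence of surface states in a lattice half-space\\ with a quasi-periodic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete Helmholtz equation in a half-space whose
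boundary layer carries a quasi-periodic potential, and ask whether
the layer can hold waves at energies inside the bulk band.

For trigonometric polynomials, in particular for the surface almost
Mathieu model, the answer is negative. At every such energy a
radiation condition selects exactly one solution. In the band the
spectrum is purely absolutely continuous and the wave operators are
complete. This holds in every dimension, for all nonzero couplings
and all phases, with no Diophantine condition. In contrast, an
analytic quasi-periodic potential can guide a wave, and a continuous
one can have an embedded eigenvalue.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about the discrete Helmholtz equation
\begin{equation}\label{helm}
(E-H)u=f,\qquad H=H_0+V,
\end{equation}
in the half-space $\ZZ^d\times\ZZ_+$, $\ZZ_+=\{0,1,\dots\}$, is
whether a potential $V$ supported near the boundary can keep waves
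from escaping into the bulk. Here $d\ge1$ and
\[
(H_0u)(x,y)=\sum_{x'\sim x}u(x',y)+u(x,y+1)+u(x,y-1),\qquad u(x,-1):=0,
\]
where $x'$ runs over the nearest neighbours of $x\in\ZZ^d$. The
spectrum of $H_0$ is the closure of the \emph{bulk band}
\[
I=(-2d-2,\,2d+2).
\]
For a bounded scatterer, such questions are settled by the method of
Sommerfeld and Rellich \cite{So}, \cite{Rel}. An unbounded surface
behaves differently. If $V=c>1$ on $\{y=0\}$ and $V=0$ elsewhere,
then $e^{i\xi\cdot x}c^{-y}$ is a guided wave of energy
$c+c^{-1}+\Phi(\xi)$, where
\[
\Phi(\xi)=2\cos\xi_1+\dots+2\cos\xi_d,\qquad \xi\in\TT^d,\quad \TT=\RR/2\pi\ZZ,
\]
and this energy may well lie in $I$. Packets of such waves stay near
the boundary for all times; they are called \emph{surface states}.
Periodic surfaces can carry them too, see \cite{NRT} and, in the
continuum, \cite{FS}.

The study of surface states on non-periodic boundaries was started
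by Jak\v{s}i\'c, Molchanov and Pastur \cite{JMP}; a survey is given
in \cite{Ja}. The problem is to decide whether surface states exist
at energies in $I$, and whether the spectrum of $H$ is purely
absolutely continuous there. Jak\v{s}i\'c and Last \cite{JL1} showed
that the wave operators exist for every boundary potential, so that
$I$ lies in the absolutely continuous spectrum. For independent
random values with densities they proved that, almost surely, there
is no singular spectrum in $I$. In \cite{JL2} they excluded surface
states in $I$ for random potentials when $d=1$ and the disorder is
large or small.

In the quasi-periodic case a full answer is known for the
\emph{surface Maryland model}, $V(x,0)=g\tan(\alpha\cdot x+\omega)$.
Absolute continuity in $I$, completeness and absence of surface
states are due to Jak\v{s}i\'c and Molchanov \cite{JM1}, \cite{JM2},
and were extended by Bentosela, Briet and Pastur \cite{BBP}; for the
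spectrum outside $I$ see \cite{KP} and \cite{Li}. This model is
exactly solvable: a Cayley transform reduces it to a first order
difference equation. To our knowledge the problem has remained open
beyond such solvable models, even for the \emph{surface almost Mathieu
model}
\begin{equation}\label{amo}
V(x,0)=g\cos(\alpha\cdot x+\omega),\qquad g\neq0,
\end{equation}
with $d=1$.

Here we solve it for \eqref{amo} and, more generally, for layers of
any finite thickness $h\ge0$ of the form
\begin{equation}\label{V}
V(x,y)=\begin{cases} v_y(\omega+Ax), & 0\le y\le h,\\ 0, & y>h.\end{cases}
\end{equation}
The phase $\omega\in\TT^\nu$ is arbitrary, $A$ is a real
$\nu\times d$ matrix, and we assume that
\begin{enumerate}[(H1)]
\item $v_0,\dots,v_h$ are non-constant real trigonometric polynomials on $\TT^\nu$;
\item $n\cdot Ak\notin2\pi\ZZ$ for all $n\in\ZZ^\nu\setminus\{0\}$ and $k\in\ZZ^d\setminus\{0\}$.
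\end{enumerate}
Almost every $A$ satisfies (H2). If $d=1$ or $\nu=1$, it just says
that $2\pi$ and the entries of $A$ are rationally independent.

For $\im w>0$, let $\lam(w)$ be the root of $\lam+\lam^{-1}=w$ with
$|\lam|<1$, and extend it by continuity to $\im w\ge0$. Then
$0<|\lam|\le1$ and $\im\lam\le0$, and for real $w$ we have
$\im\lam(w)<0$ exactly when $|w|<2$. Let $\Lambda_z$ be the Fourier
multiplier on $\ell^2(\ZZ^d)$ with symbol $\lam(z-\Phi(\xi))$. Writing
$\|\cdot\|$ for $\ell^2$ norms, we use the radiation condition
\begin{equation}\label{rad}
\lim_{y\to+\infty}\|u(\cdot,y+1)-\Lambda_Eu(\cdot,y)\|=0 .
\end{equation}
The first theorem states that the resulting problem has no
exceptional energies.

\begin{theorem}\label{teo1}
Assume (H1) and (H2), and let $E\in I$. If
$\sum_y\|f(\cdot,y)\|<\infty$, then \eqref{helm} has exactly one
solution $u$ such that $u(\cdot,y)\in\ell^2(\ZZ^d)$ for every $y$ and
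\eqref{rad} holds.
\end{theorem}

The second one answers the question on surface states. We set
$\rho=1+y$, and $|x|$ denotes the maximum norm of a real vector.

\begin{theorem}\label{teo2}
Assume (H1) and (H2).
\begin{enumerate}[(i)]
\item For $s>1$, the operator $\rho^{-s}(z-H)^{-1}\rho^{-s}$ extends
continuously in norm from $\{\im z>0\}$ to $\{\im z>0\}\cup I$.
\item The spectrum of $H$ in $I$ is purely absolutely continuous.
The wave operators
$\Omega_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$
exist, and their range is the whole spectral subspace of $H$ for $I$.
For $u$ in this subspace and every $y$,
$\|(e^{-itH}u)(\cdot,y)\|\to0$ as $t\to\pm\infty$.
\item If $E\in I$, $Hu=Eu$ and $|u(x,y)|\le C(1+|x|)^Ce^{-y/C}$ for
some $C>0$, then $u=0$.
\end{enumerate}
\end{theorem}

Thus an arbitrarily weak incommensurate modulation makes all the
embedded guided waves of a flat surface leak. One might expect the
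same for every quasi-periodic potential, but this is false.

\begin{theorem}\label{teo3}
Let $h=0$, let $A$ satisfy (H2), and let $\omega\in\TT^\nu$ and
$E\in I$, with $E\ne0$ if $d=1$.
\begin{enumerate}[(i)]
\item For some non-constant real-analytic $v_0:\TT^\nu\to\RR$, the
equation $Hu=Eu$ has a nonzero solution with $|u(x,y)|\le Ce^{-y/C}$.
\item For some continuous $v_0:\TT^\nu\to\RR$, $E$ is an eigenvalue
of $H$ in $\ell^2(\ZZ^d\times\ZZ_+)$.
\end{enumerate}
\end{theorem}

Let us describe the argument and the layout of the paper.

Section \ref{sec:prelim} reduces the equation to the layer $y\le h$
and contains two algebraic lemmas.

Section \ref{sec:teo1} is devoted to Theorem \ref{teo1}. By a form
of Aubry duality \cite{AA}, a failure of the theorem yields a nonzero
solution of a difference equation on $\ZZ^\nu$ which vanishes on all
radiating modes. As in the Maryland model \cite{JM1}, \cite{BBP},
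those modes occur with bounded gaps. In place of an explicit
solution, we use the fact that the decay factors $\lam$ of different
modes are independent square roots, each of which can be conjugated
separately. This forces the support of the solution to grow
exponentially, which is impossible in $\ZZ^\nu$. The final comparison
of boundary and volume is in the spirit of \cite{DS}.

Sections \ref{sec:teo2} and \ref{sec:teo3} contain the proofs of
Theorems \ref{teo2} and \ref{teo3}, and examples on the role of (H1)
and (H2).

We make no claim about energies outside $I$. The method needs the
momenta to range over a compact torus, and it does not cover the
analogous problem in the continuum.

\section{Preliminaries}\label{sec:prelim}

We use the Fourier transform
$\hat u(\xi,y)=\sum_xu(x,y)e^{-ix\cdot\xi}$ and the normalized Haar
measure on $\TT^d$. Let
\[
\gamma(n)=A^{T}n\in\TT^d,\qquad n\in\ZZ^\nu .
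\]
By (H2) and Kronecker's theorem,
\begin{equation}\label{dense}
\{j\gamma(n):j=0,1,2,\dots\}\ \text{ is dense in $\TT^d$ for every } n\ne0 .
\end{equation}
In particular $\gamma$ is injective.

The Green's function of the half-line $\ZZ_+$ at energy $w$ is
\[
K_w(y,y')=\sum_{j=0}^{\min(y,y')}\lam(w)^{|y-y'|+2j+1}.
\]
For $\im z\ge0$ we define $R_0(z)$ by
$(R_0(z)f)^\wedge(\xi,y)=\sum_{y'}K_{z-\Phi(\xi)}(y,y')\hat f(\xi,y')$.
It equals $(z-H_0)^{-1}$ when $\im z>0$.

\begin{lemma}\label{lem:free}
For $s>1$, $\rho^{-s}R_0(z)\rho^{-s}$ is norm continuous on
$\{\im z\ge0\}$. If $\sum_y\|f(\cdot,y)\|<\infty$, then $u=R_0(z)f$
has $u(\cdot,y)\in\ell^2(\ZZ^d)$, solves $(z-H_0)u=f$, and
\begin{equation}\label{freerad}
\|u(\cdot,y+1)-\Lambda_zu(\cdot,y)\|\le\sum_{y'>y}\|f(\cdot,y')\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|K_w(y,y')|\le1+\min(y,y')\le\sqrt{(1+y)(1+y')}$. By
dominated convergence, $\rho^{-s}K_w\rho^{-s}$ is continuous in $w$
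in the Hilbert--Schmidt norm, hence uniformly continuous on compact
sets. This gives the first claim. The same bound shows that the
series defining $u(\cdot,y)$ converges in $\ell^2(\ZZ^d)$, so the
equation can be checked term by term. Finally,
$K_w(y+1,y')-\lam K_w(y,y')$ equals $\lam^{y'-y}$ for $y'>y$ and $0$
otherwise, which gives \eqref{freerad}.
\end{proof}

Let $P$ be the restriction to the layer $\ZZ^d\times\{0,\dots,h\}$,
and let $\Pi$ be the multiplication by the indicator of $\{y=h\}$. On
the $\ell^2$ space of the layer we set
\[
M_0(z)=P(z-H_0)P^*-\Lambda_z\Pi,\qquad M(z)=M_0(z)-V .
\]
These operators are norm continuous on $\{\im z\ge0\}$, and
\begin{equation}\label{MP}
M(z)Pu=P(z-H)u\qquad\text{whenever}\quad u(\cdot,h+1)=\Lambda_zu(\cdot,h).
\end{equation}
By \eqref{freerad} and \eqref{MP} with $V=0$, we have
$M_0(z)PR_0(z)P^*=1$. Both factors are Fourier multipliers by square
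matrices, so
\begin{equation}\label{M0inv}
M_0(z)^{-1}=PR_0(z)P^*,\qquad \im z\ge0 .
\end{equation}
For $\im z>0$, $M(z)$ is invertible because $\im M(z)\ge\im z$. The
function $u=(z-H)^{-1}P^*\vp$ equals $R_0(z)(P^*\vp+Vu)$, so
\eqref{MP} applies to it and gives
\begin{equation}\label{Minv}
M(z)^{-1}=P(z-H)^{-1}P^*,\qquad \im z>0 .
\end{equation}

We turn to the algebraic lemmas. Fix $E\in I$ with $(d,E)\ne(1,0)$.
Let $\cA=\CC[\zeta_1^{\pm1},\dots,\zeta_d^{\pm1}]$, with field of
fractions $\CC(\zeta)$. For $n\in\ZZ^\nu$ put
$g_{n,j}=e^{i\gamma(n)_j}$ and
\[
W_n(\zeta)=E-\sum_{j=1}^d\Big(g_{n,j}\zeta_j+\frac1{g_{n,j}\zeta_j}\Big)\in\cA ,
\]
so that $W_n(e^{i\xi})=E-\Phi(\xi+\gamma(n))$. Let $L_n$ be a root of
$t^2-W_nt+1$ in an algebraic closure of $\CC(\zeta)$. For a finite
set $B\subset\ZZ^\nu$ we define
\[
\cR_B=\cA[L_n:n\in B],\qquad \KK_B=\CC(\zeta)(L_n:n\in B).
\]

\begin{lemma}\label{lem:galois}
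The field $\KK_B$ has degree $2^{\#B}$ over $\CC(\zeta)$. Hence, for
each $n\in B$, it has an automorphism $\sigma_n$ over $\CC(\zeta)$
which sends $L_n$ to $L_n^{-1}\ne L_n$ and fixes $L_m$ for
$m\in B\setminus\{n\}$.
\end{lemma}

\begin{proof}
By Kummer theory \cite[Ch.~VI, \S8]{Lan}, it suffices to show that no
nonempty product of distinct discriminants $\Delta_n=W_n^2-4$,
$n\in B$, is a square in $\CC(\zeta)$. Such a product would be a
square in $\cA$, since $\cA$ is integrally closed. It is therefore
enough to find, for each $n\in B$, a point of $(\CC^*)^d$ at which
\begin{equation}\label{simple}
\Delta_n=0,\qquad \partial_{\zeta_1}\Delta_n\ne0,\qquad
\Delta_m\neq0\ \text{ for } m\in B\setminus\{n\}.
\end{equation}

Let $d=1$, so that $0<|E|<4$. One of the numbers $E\pm2$ lies in
$(-2,2)$ and the other outside $[-2,2]$. Hence $\Delta_0$ has exactly
one zero $\zeta^0$ in $0<|\zeta|<1$, and it is simple. The only zero
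of $\Delta_n$ there is $\zeta^0/g_{n,1}$. These points are distinct
by (H2), and \eqref{simple} follows.

Let $d\ge2$. Take $\zeta_2=T$ real and large, and $\zeta_j=1$ for
$j\ge3$. The equation $W_n=2$ has a simple root
$\zeta_1=-Tg_{n,2}/g_{n,1}+O(1)$. At this point
\[
W_m=T\,g_{m,1}\Big(\frac{g_{n,2}}{g_{n,1}}-\frac{g_{m,2}}{g_{m,1}}\Big)+O(1).
\]
For $m\neq n$ the bracket is nonzero, by (H2) with
$k=(-1,1,0,\dots,0)$. Thus \eqref{simple} holds for large $T$.
\end{proof}

The next proof uses a theorem of Laurent \cite{Lau}, the
Mordell--Lang theorem for tori: \emph{if $\Gamma$ is a finitely
generated subgroup of $(\CC^*)^d$, then the set of zeros in $\Gamma$
of a Laurent polynomial is a finite union of cosets of subgroups of
$\Gamma$.} For $d=1$ this is trivial.

\begin{lemma}\label{lem:special}
For each $\xi\in\TT^d$ there is a homomorphism of $\CC$-algebras
$\ev_\xi:\cR_B\to\CC$ with
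\[
\ev_\xi(\zeta_j)=e^{i\xi_j},\qquad
\ev_\xi(L_n)=\lam\big(E-\Phi(\xi+\gamma(n))\big).
\]
If $\theta\in\TT^d$ and $r\in\cR_B\setminus\{0\}$, then
$\ev_{\theta+\gamma(a)}(r)=0$ for only finitely many $a\in\ZZ^\nu$.
\end{lemma}

\begin{proof}
The $2^{\#B}$ products of distinct $L_n$ span $\cR_B$ over $\cA$, and
by Lemma \ref{lem:galois} they are linearly independent over
$\CC(\zeta)$. Consequently $\cR_B\cap\CC(\zeta)=\cA$, and $\cR_B$ is
the quotient of $\cA[t_n:n\in B]$ by the relations
$t_n^2-W_nt_n+1=0$. The prescribed values satisfy these relations,
so $\ev_\xi$ exists.

The Galois group of $\KK_B$ over $\CC(\zeta)$ preserves $\cR_B$,
because $L_n^{-1}=W_n-L_n$. The product $N$ of the images of $r$
under this group is therefore a nonzero element of $\cA$, and a
multiple of $r$ in $\cR_B$. So $\ev_\xi(r)=0$ implies $N(e^{i\xi})=0$.

Suppose that $N(e^{i(\theta+\gamma(a))})=0$ for infinitely many $a$.
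Apply Laurent's theorem to the polynomial
$N(e^{i\theta_1}\zeta_1,\dots,e^{i\theta_d}\zeta_d)$ and the group
$\Gamma=\{e^{i\gamma(a)}\}\cong\ZZ^\nu$. It shows that the set of
these $a$ contains a progression $a_0+\ZZ n$ with $n\ne0$. By
\eqref{dense}, $N(e^{i\xi})=0$ for all $\xi\in\TT^d$. Hence $N=0$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec:teo1}

Theorems \ref{teo1} and \ref{teo2} both rest on the following fact.

\begin{proposition}\label{prop:main}
Under (H1) and (H2), $M(E)$ has a bounded inverse for every $E\in I$.
\end{proposition}

For $0\le y\le h$ we write
$V(x,y)=\sum_{m\in\ZZ^\nu}c_y(m)e^{i\gamma(m)\cdot x}$. By (H1), the
support of $c_y$ is finite, symmetric about $0$, and contains a
nonzero point. We shall study the recursion
\begin{equation}\label{rec}
\psi_{y+1}(n)+\psi_{y-1}(n)=w(n)\psi_y(n)-\sum_mc_y(m)\psi_y(n-m),
\qquad 0\le y\le h,
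\end{equation}
for functions $\psi_{-1},\dots,\psi_{h+1}$ on $\ZZ^\nu$.

\begin{lemma}\label{lem:dual}
Suppose that $M(E)$ is not invertible. Then there is $\theta\in\TT^d$
such that \eqref{rec}, with $w(n)=E-\Phi(\theta+\gamma(n))$, has a
nonzero complex solution satisfying
\begin{gather}
\psi_{-1}=0,\qquad \psi_{h+1}(n)=\lam(w(n))\,\psi_h(n),\label{bc}\\
\psi_h(n)=0\quad\text{whenever}\quad|w(n)|<2.\label{norad}
\end{gather}
\end{lemma}

\begin{proof}
Write $M=M(E)$. Since $V$ is real and $\Phi$ is even,
$M^*u=\overline{M\bar u}$. If $M$ were bounded below, $M^*$ would be
too, and $M$ would be invertible. So there are unit vectors $u_j$
with $Mu_j\to0$. Put $\beta(\xi)=-\im\lam(E-\Phi(\xi))\ge0$. Then
\[
\int_{\TT^d}\beta(\xi)|\hat u_j(\xi,h)|^2d\xi=\im\langle Mu_j,u_j\rangle\to0 .
\]
Define
\[
F_j(\xi)=\sum_{y=0}^h|\hat u_j(\xi,y)|^2,\qquad
G_j(\xi)=\sum_{y=0}^h|\widehat{Mu_j}(\xi,y)|^2+\beta(\xi)|\hat u_j(\xi,h)|^2 .
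\]
We have $\int F_j=1$ and $\int G_j\le\ep_j$, with $0<\ep_j\to0$. Let
$C_0=\sum_{n\in\ZZ^\nu}2^{-|n|}$. The inequality
\begin{equation}\label{select}
\sum_{n\in\ZZ^\nu}2^{-|n|}\big(F_j+\ep_j^{-1}G_j\big)(\theta+\gamma(n))<3C_0F_j(\theta)
\end{equation}
holds for $\theta$ in a set of positive measure, since the left side
has integral at most $2C_0$ and the right side has integral $3C_0$.

With the conventions $\hat u_j(\xi,-1)=0$ and
$\hat u_j(\xi,h+1)=\lam(E-\Phi(\xi))\hat u_j(\xi,h)$, we have for
almost every $\xi$
\begin{multline*}
\widehat{Mu_j}(\xi,y)=(E-\Phi(\xi))\hat u_j(\xi,y)-\hat u_j(\xi,y+1)-\hat u_j(\xi,y-1)\\
-\sum_mc_y(m)\hat u_j(\xi-\gamma(m),y).
\end{multline*}
Choose $\theta_j$ satisfying \eqref{select} and such that this
identity holds at all the points $\theta_j+\gamma(n)$. Set
\[
\psi^{(j)}_y(n)=F_j(\theta_j)^{-1/2}\,\hat u_j(\theta_j+\gamma(n),y).
\]
By \eqref{select}, $\sum_{y=0}^h|\psi_y^{(j)}(n)|^2\le3C_02^{|n|}$,
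and this sum equals $1$ for $n=0$. Along a subsequence,
$\theta_j\to\theta$ and $\psi^{(j)}\to\psi\ne0$ pointwise. Again by
\eqref{select}, $G_j(\theta_j+\gamma(n))/F_j(\theta_j)\to0$ for each
$n$. As $\lam$ is continuous, the limit satisfies \eqref{rec},
\eqref{bc} and $\beta(\theta+\gamma(n))|\psi_h(n)|^2=0$. The last
relation is \eqref{norad}.
\end{proof}

The recursion \eqref{rec} makes sense over any field
$\KK\supset\CC$, for any function $w:\ZZ^\nu\to\KK$. Solving it
downwards, from $y=h$ to $y=0$, gives
\[
\psi_{-1}=Q\psi_h+Q'\psi_{h+1}
\]
with linear operators $Q$ and $Q'$. Their matrix entries are
polynomials in finitely many values of $w$, with complex coefficients
determined by the $c_y$. The entries $Q(n,n')$ and $Q'(n,n')$ vanish
for $|n-n'|>\kappa$, where
\[
\kappa=(h+1)\max\{|m|: c_y(m)\ne0\text{ for some }y\}.
\]

We order $\ZZ^\nu$ lexicographically and denote by $\tp\vp$ the
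largest point in the support of a finitely supported function
$\vp\ne0$. By (H1), $\tp c_y>0$ for all $y$. We put $\mu=\tp c_h$,
and write $\delta_n$ for the indicator of $\{n\}$.

\begin{lemma}\label{lem:top}
For any $\KK$ and $w$ the following holds.
\begin{enumerate}[(i)]
\item If $\vp,\vp'$ are finitely supported, not both zero, and
$Q\vp+Q'\vp'=0$, then both are nonzero and $\tp\vp'=\tp\vp+\mu$.
\item If $X\subset\ZZ^\nu$ is finite, the vectors $Q\delta_n$ and
$Q'\delta_n$, $n\in X$, span a space of dimension at least
$\#X+\#\{n\in X:n+\mu\notin X\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Solve \eqref{rec} with $\psi_h=\vp$ and $\psi_{h+1}=\vp'$. All
$\psi_y$ are finitely supported and $\psi_{-1}=0$. Moreover
$\psi_0\ne0$, for otherwise all $\psi_y$ would vanish. Suppose that
$\psi_y\ne0$ and that $\psi_{y-1}(n)=0$ for $n>\tp\psi_y$, as is the
case for $y=0$. For $n>\tp\psi_y$, only the sum over $m$ in
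\eqref{rec} contributes to $\psi_{y+1}(n)$. Hence $\psi_{y+1}\neq0$
and $\tp\psi_{y+1}=\tp\psi_y+\tp c_y>\tp\psi_y$. Induction on $y$
gives (i).

(ii) Consider the map $(\vp,\vp')\mapsto Q\vp+Q'\vp'$ on
$\KK^X\times\KK^X$, and let $Y=\{n\in X:n+\mu\in X\}$. By (i), every
nonzero element of the kernel has $\tp\vp\in Y$. So
$(\vp,\vp')\mapsto\vp|_Y$ is injective on the kernel, and the rank is
at least $2\#X-\#Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that $M(E)$ is not invertible. Take $\theta$ and $\psi$ from
Lemma \ref{lem:dual}, and let $S$ be the support of $\psi_h$. By
\eqref{bc}, $S$ is also the support of $\psi_{h+1}$.

\medskip\noindent\emph{Step 1: the set $S$.}
If $S$ were empty, \eqref{rec} would give $\psi=0$. By Lemma
\ref{lem:top}(i), $S$ cannot be finite and nonempty. So $S$ is
infinite. If $d=1$ and $E=0$, this is already a contradiction:
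\eqref{norad} forces $\theta+\gamma(n)\in\{0,\pi\}$ for $n\in S$, and
$\gamma$ is injective. From now on $(d,E)\neq(1,0)$.

Since $E\in I$, the open set $\{\xi:|E-\Phi(\xi)|<2\}$ is nonempty.
By \eqref{dense} and compactness there is an integer $q$ such that
its translates by $-j\gamma(\mu)$, $0\le j<q$, cover $\TT^d$. By
\eqref{norad}, $S$ contains no progression
$n,n+\mu,\dots,n+(q-1)\mu$. Splitting a finite set $X\subset S$ into
maximal progressions of step $\mu$, we get
\begin{equation}\label{ends}
\#\{n\in X:n+\mu\notin X\}\ge\#X/q .
\end{equation}

\medskip\noindent\emph{Step 2: choice of a window.}
Let $B_r=\{n\in\ZZ^\nu:|n|\le r\}$. Fix an integer $J$ so large that
\begin{equation}\label{J}
(1+1/q)^J>(4\kappa J+1)^\nu=\#B,\qquad B:=B_{2\kappa J}.
\end{equation}
In the rest of the proof $Q$ and $Q'$ are formed over the field
$\KK_B$, with $W_n$ in place of $w(n)$. Their entries lie in $\cA$.
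Consider the matrix
\[
\mathcal C(n,n')=Q(n,n')+L_{n'}Q'(n,n'),\qquad n,n'\in B,
\]
with entries in $\cR_B$. It has finitely many nonzero minors. Since
$S$ is infinite, Lemma \ref{lem:special} provides $a\in S$ such that
$\ev_{\theta+\gamma(a)}$ annihilates none of them.

Replacing $\theta$ by $\theta+\gamma(a)$ and $\psi$ by
$\psi(a+\cdot)$ preserves \eqref{rec}, \eqref{bc}, \eqref{norad} and
\eqref{ends}. We may thus assume that $0\in S$ and that
\begin{equation}\label{rank}
\text{every submatrix of $\mathcal C$ has the same rank as its image under $\ev_\theta$.}
\end{equation}

\medskip\noindent\emph{Step 3: growth of $S$.}
Put $X_r=S\cap B_r$. Let $r=2\kappa j$ with $0\le j<J$, and let
$\mathcal C_r$ be the submatrix of $\mathcal C$ with rows in
$B_{r+\kappa}$ and columns in $X_{r+2\kappa}$. By \eqref{bc} and the
definition of $\kappa$, for $n\in B_{r+\kappa}$ we have
\[
\sum_{n'\in X_{r+2\kappa}}\ev_\theta\big(\mathcal C(n,n')\big)\,\psi_h(n')=\psi_{-1}(n)=0 .
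\]
All the numbers $\psi_h(n')$ in this sum are nonzero. Hence deleting
any one column of $\ev_\theta(\mathcal C_r)$ does not lower its rank.
By \eqref{rank} the same is true of $\mathcal C_r$. In other words,
each column of $\mathcal C_r$ is a linear combination of the others
over $\KK_B$.

Let $n\in X_r$. The vectors $Q\delta_n$ and $Q'\delta_n$ are supported
in $B_{r+\kappa}$. Denoting by $\mathbf c_m$ the columns of
$\mathcal C_r$, we can write
\[
Q\delta_n+L_nQ'\delta_n=\mathbf c_n=\sum_{m\ne n}\alpha_m\mathbf c_m,\qquad\alpha_m\in\KK_B .
\]
The automorphism $\sigma_n$ of Lemma \ref{lem:galois} fixes
$Q\delta_n$, $Q'\delta_n$ and every $\mathbf c_m$ with $m\ne n$.
Applying it, we obtain
\[
Q\delta_n+L_n^{-1}Q'\delta_n=\sum_{m\ne n}\sigma_n(\alpha_m)\mathbf c_m .
\]
As $L_n\ne L_n^{-1}$, both $Q\delta_n$ and $Q'\delta_n$ lie in the
column space of $\mathcal C_r$. This holds for every $n\in X_r$, so
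Lemma \ref{lem:top}(ii) and \eqref{ends} yield
\[
\#X_{r+2\kappa}\ge\operatorname{rank}\mathcal C_r\ge(1+1/q)\,\#X_r .
\]
Since $\#X_0=1$, we arrive at $\#(S\cap B)\ge(1+1/q)^J$, which
contradicts \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $u$ be a solution with $f=0$, and put
$D_y=u(\cdot,y+1)-\Lambda_Eu(\cdot,y)$. For $y>h$ the equation reads
\[
\hat u(\xi,y+1)+\hat u(\xi,y-1)=(\lam+\lam^{-1})\hat u(\xi,y),\qquad \lam=\lam(E-\Phi(\xi)),
\]
that is, $D_{y-1}=\Lambda_ED_y$. Since $\|\Lambda_E\|\le1$, we get
$\|D_h\|\le\|D_y\|$ for all $y\ge h$, and \eqref{rad} gives $D_h=0$.
By \eqref{MP}, $M(E)Pu=0$, so $Pu=0$ by Proposition \ref{prop:main}.
The equation then gives $u(\cdot,y)=0$ for $y=h+1,h+2,\dots$ in turn.
This proves uniqueness.

For existence, set
\[
\vp=M(E)^{-1}M_0(E)PR_0(E)f,\qquad u=R_0(E)(f+P^*V\vp).
\]
By \eqref{M0inv}, $M_0(E)Pu=M(E)\vp+V\vp=M_0(E)\vp$, so $Pu=\vp$.
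Lemma \ref{lem:free} now shows that $u(\cdot,y)\in\ell^2(\ZZ^d)$,
that $(E-H_0)u=f+Vu$, and that \eqref{rad} holds.
\end{proof}

\section{Proof of Theorem \ref{teo2}}\label{sec:teo2}

We need the following form of the Kato--Lavine theory of locally
smooth perturbations \cite[Theorems XIII.20, XIII.30, XIII.31]{RS}.
\emph{Let $H_0$, $H$, $T$ be bounded self-adjoint operators, with $T$
injective and $H-H_0=TUT$ for a bounded $U$. Suppose that
$T(z-H)^{-1}T$ and $T(z-H_0)^{-1}T$ are uniformly bounded for
$0<\im z<1$ and $\operatorname{Re}z$ in a bounded open interval $I'$.
Then $H$ is purely absolutely continuous in $I'$. Moreover, the strong
limits of $e^{itH}e^{-itH_0}$ as $t\to\pm\infty$ exist on the spectral
subspace of $H_0$ for $I'$, and map it onto that of $H$.}

\begin{proof}[Proof of Theorem \ref{teo2}]
(i) By the resolvent identity and \eqref{Minv}, for $\im z>0$,
\[
(z-H)^{-1}=R_0(z)+R_0(z)P^*\big(V+VM(z)^{-1}V\big)PR_0(z).
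\]
By Proposition \ref{prop:main}, $M(z)^{-1}$ exists on
$\{\im z>0\}\cup I$, and so it is norm continuous there. As $\rho$ is
bounded on the layer, (i) follows from Lemma \ref{lem:free}.

(ii) Apply the result quoted above with $T=\rho^{-2}$ and
$U=\rho^4V$, on intervals $I'$ with closure in $I$. Let $I'$ increase
to $I$. Since the spectral subspace of $H_0$ for $I$ is the whole
space, we obtain the first two assertions. If $u=\Omega_\pm u_\pm$,
then $e^{-itH}u-e^{-itH_0}u_\pm\to0$ as $t\to\pm\infty$. The free
group is the tensor product of a unitary group on $\ell^2(\ZZ^d)$ and
of one on $\ell^2(\ZZ_+)$ which tends weakly to zero. Hence
$\|(e^{-itH_0}u_\pm)(\cdot,y)\|\to0$, and the last assertion follows.

(iii) For $0<\ep<1$ let $u_\ep=e^{-\ep|x|}u$, so that
$\rho^2u_\ep\in\ell^2$. Since $Hu=Eu$,
\[
|(E-H)u_\ep(x,y)|\le2\ep\sum_{x'\sim x}|u_\ep(x',y)| .
\]
Write $u_\ep=(z-H)^{-1}(z-H)u_\ep$ and let $z\to E$. By (i),
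\[
\|\rho^{-2}u_\ep\|\le C_1\|\rho^2(E-H)u_\ep\|\le C_2\,\ep\,\|\rho^2u_\ep\|,
\]
with constants independent of $\ep$. The norm of $\rho^2u_\ep$ over
the region $\rho\le\ep^{-1/8}$ is at most
$\ep^{-1/2}\|\rho^{-2}u_\ep\|$. Its norm over the remaining region is
at most a constant times a power of $1/\ep$ times
$\exp(-\ep^{-1/8}/(2C))$, and this tends to zero. Therefore
$(1-C_2\ep^{1/2})\|\rho^{-2}u_\ep\|\le o(1)$ as $\ep\to0$, and $u=0$.
\end{proof}

\begin{remark}
In deducing Theorems \ref{teo1} and \ref{teo2} we used only the
invertibility of $M(E)$, which is an open condition. On any interval
with closure in $I$, the conclusions therefore survive the addition
of any sufficiently small bounded real potential supported in the
layer. Also, $M(E)$ is norm continuous in $(E,\omega,v_0,\dots,v_h)$.
So, for each $A$ satisfying (H2), both theorems hold for all $\omega$
when $(v_0,\dots,v_h)$ belongs to a dense $G_\delta$ subset of
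$C(\TT^\nu,\RR)^{h+1}$.
\end{remark}

\section{Proof of Theorem \ref{teo3}}\label{sec:teo3}

We prescribe the solution and read off the potential, as in the
one-dimensional example of Johnson and Moser \cite{JoM}. Here the
solution must also avoid all radiating momenta.

Choose $\xi_0\in\{0,(\pi,\dots,\pi)\}$ with
$|E-\Phi(\xi_0)|=|E|+2d>2$. Choose $\tau\in(0,1)$ such that
$|E-\Phi(\xi_0+\eta)|>2$ for $|\eta|\le2\tau$. For these $\eta$ the
function
\[
Z(\eta)=1/\lam\big(E-\Phi(\xi_0+\eta)\big)
\]
is real, even and analytic, with $|Z|>1$. Multiply it by a real even
cutoff of Gevrey class $4/3$, equal to $1$ on $|\eta|\le\tau$ and
supported in $|\eta|<2\tau$. The Fourier coefficients $k(p)$,
$p\in\ZZ^d$, of the product are real and satisfy
\begin{equation}\label{kernel}
|k(p)|\le Ce^{-c|p|^{3/4}},\qquad
\sum_pk(p)e^{-ip\cdot\eta}=Z(\eta)\quad\text{for }|\eta|\le\tau .
\end{equation}

\begin{lemma}\label{lem:ansatz}
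Let $\vp:\ZZ^d\to(0,\infty)$ and $V(\cdot,0)=(k*\vp)/\vp$.
\begin{enumerate}[(i)]
\item If $\vp$ is a finite linear combination of exponentials
$e^{i\eta\cdot x}$ with $|\eta|\le\tau$, then $Hu=Eu$ has a nonzero
solution with $|u(x,y)|\le Ce^{-y/C}$.
\item If $\vp\in\ell^2(\ZZ^d)$ and $\hat\vp$ is supported in
$|\eta|\le\tau$, then $Hu=Eu$ has a nonzero solution in
$\ell^2(\ZZ^d\times\ZZ_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vp_y$ be obtained from $\vp$ by the Fourier multiplier
$Z(\eta)^{-y}$, and put $u(x,y)=e^{i\xi_0\cdot x}\vp_y(x)$ for
$y\ge0$. Since $Z+Z^{-1}=E-\Phi(\xi_0+\eta)$, the function $(E-H_0)u$
vanishes for $y\ge1$. For $y=0$ it equals
$e^{i\xi_0\cdot x}(k*\vp)=Vu$, by \eqref{kernel}. The bounds on $u$
follow from $\min_{|\eta|\le\tau}|Z(\eta)|>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Let $b(t)=(3+\cos t)/4\in[\frac12,1]$.

(i) By \eqref{dense} there are $n\ne0$ and $\eta\in\RR^d$ with
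$0<|\eta|\le\tau$ and $\gamma(n)=\eta$ in $\TT^d$. For
$\vp(x)=b(\eta\cdot x)$ we have $(k*\vp)(x)/\vp(x)=v_0(\omega+Ax)$,
where
\[
v_0(t)=\frac{3Z(0)+Z(\eta)\cos(n\cdot(t-\omega))}{3+\cos(n\cdot(t-\omega))}.
\]
This function is real-analytic. It is not constant, because
$\Phi(\xi_0+\eta)\ne\Phi(\xi_0)$ and hence $Z(\eta)\ne Z(0)$. Lemma
\ref{lem:ansatz}(i) gives the claim.

(ii) Let $e_1,\dots,e_d$ be the standard basis of $\RR^d$ and let
$\ep=\tau/(3d)$. For $1\le l\le d$ and $j\ge1$, use \eqref{dense} to
choose $n_{lj}\in\ZZ^\nu$ and $\eta_{lj}\in\RR^d$ with
\[
\gamma(n_{lj})=\eta_{lj}\ \text{ in }\TT^d,\qquad
\|\eta_{lj}-\ep j^{-2}e_l\|_{\ell^1}\le\tfrac12\ep j^{-2}.
\]
Then $\sum_{l,j}|\eta_{lj}|\le\tau$, and the product
\[
\vp(x)=\prod_{l,j}b(\eta_{lj}\cdot x)
\]
converges to a positive number for every $x$. If $|x_l|=|x|>0$ and
$\sqrt{|x|}\le j\le2\sqrt{|x|}$, then
$\ep/8\le|\eta_{lj}\cdot x|\le3\ep/2$. Hence
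$\vp(x)\le Ce^{-c\sqrt{|x|}}$ and $\vp\in\ell^2(\ZZ^d)$. The partial
products are bounded by $1$ and have all their frequencies in
$|\eta|\le\tau$. Their Fourier transforms converge to $\hat\vp$ as
distributions, so $\hat\vp$ is supported in $|\eta|\le\tau$.

By Lemma \ref{lem:ansatz}(ii), it remains to write $(k*\vp)/\vp$ in
the form \eqref{V}. For $p\in\ZZ^d$ and $t\in\TT^\nu$ put
\[
r_p(t)=\prod_{l,j}\frac{b\big(n_{lj}\cdot(t-\omega)-\eta_{lj}\cdot p\big)}{b\big(n_{lj}\cdot(t-\omega)\big)} .
\]
The logarithm of each factor is bounded in modulus by
$\min(1,|\eta_{lj}\cdot p|)\le\min(1,|p|j^{-2})$. So the product
converges uniformly, $r_p$ is continuous, and
$0<r_p\le e^{C\sqrt{|p|}}$. By \eqref{kernel}, the series
$v_0=\sum_pk(p)r_p$ converges uniformly to a real continuous
function. Since $r_p(\omega+Ax)=\vp(x-p)/\vp(x)$, we have
$v_0(\omega+Ax)=(k*\vp)(x)/\vp(x)$, as required.
\end{proof}

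\begin{remark}
In (H1) it is not enough that one of the $v_y$ be non-constant. Let
$h=2$, $v_0=5/2$ and $v_2=2$. Put $\chi(0)=-1$, $\chi(1)=0$ and
$\chi(y)=2^{2-y}$ for $y\ge2$. Whatever $v_1$ is,
$e^{i\xi\cdot x}\chi(y)$ is a guided wave of energy $5/2+\Phi(\xi)$.

Likewise, (H2) cannot be replaced by the density of $\gamma(\ZZ^\nu)$
in $\TT^d$. Let $d=2$, $h=0$ and
$V(x,0)=2+\sin(\alpha_1(x_1-x_2))\cos(\alpha_2x_1)$, with
$\alpha_1,\alpha_2,2\pi$ rationally independent. The function equal
to $(-1)^{x_1}2^{-y}$ for $x_1=x_2$ and to $0$ elsewhere solves
$Hu=\frac52u$, so the conclusion of Theorem \ref{teo2}(iii) fails.
\end{remark}

\end{document}
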